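\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Taylor coefficients of functions\\in the polydisc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kislyakov proved that for $n\leqslant2$ every square summable family on $\Z_+^n$ is majorized by the Taylor coefficients of a function in the polydisc algebra $A(\D^n)$. We study the problem for arbitrary $n\geqslant2$. With $q=2\lfloor n/2\rfloor$, we show that every family in $\ell^p$, $p<q/(q-1)$, is majorized, and that every coefficient multiplier from $A(\D^n)$ to $\ell^1$ belongs to $\ell^r$ for all $r>q$. On sets with boundedly many points in each intersection of two dyadic slabs we obtain all $p<2$ in every dimension. We do not reach the exponent $2$.
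\end{abstract}

\section{Introduction}\label{Introduction}

This article is concerned with the size of the Taylor coefficients $\hat F(\xi)$, $\xi\in\Z_+^n$, of functions $F$ in the polydisc algebra $A(\D^n)$. We call a family $a=(a_\xi)_{\xi\in\Z_+^n}$ \textit{majorized} if there is $F\in A(\D^n)$ with $|\hat F(\xi)|\geqslant|a_\xi|$ for all $\xi$. We call a family $b$ a \textit{multiplier} if $\sum_\xi|b_\xi\hat F(\xi)|<\infty$ for every $F\in A(\D^n)$. By Parseval's identity, majorized families belong to $\ell^2$ and all members of $\ell^2$ are multipliers. The coefficient problem asks whether the converse statements hold.
\smallskip
\\For continuous functions on the circle, without analyticity, the answer is positive by a theorem of de Leeuw, Kahane, Katznelson \cite{LKK}; see Nazarov \cite{Nazarov} for a general form of this result. Kislyakov \cite{Kislyakov} gave a positive answer for the disc and the bidisc, and we refer to Bourgain \cite{Bourgain} for an account of his theorem. The two-dimensional argument combines a weak type estimate in one variable with analyticity in the other, and it leaves no room for a third variable. For $n\geqslant3$ the only general restriction on multipliers that we know from the literature is Kislyakov's estimate
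$$
\Big(\sum_{\max_i\xi_i\leqslant d}|b_\xi|^2\Big)^{1/2}=O\big(\sqrt{\log d}\,\big),
$$
which was revisited and extended by Defant, Masty\l o, P\'erez Hern\'andez \cite{DMP}. This estimate depends on the degree. It holds for the indicator function of a lacunary sequence, so it does not place $b$ in any $\ell^r$ with $r<\infty$.
\smallskip
\\We obtain results which do not depend on the degree. Let $n\geqslant2$ and $q=2\lfloor n/2\rfloor$. In \ref{Main} and \ref{Multipliers} we prove that \textit{every $a\in\ell^p(\Z_+^n)$ with $p<q/(q-1)$ is majorized, and every multiplier belongs to $\ell^r$ for all $r>q$}. For instance, $p<4/3$ suffices in dimensions four and five. We also prove that \textit{in every dimension $p<2$ suffices for families supported on a set with boundedly many points in each intersection of two dyadic slabs of different directions}. These results fall short of a solution of the coefficient problem. For $n=3$ we miss the exponent $2$ by an arbitrarily small margin, and for $n\geqslant4$ by a fixed amount.
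\smallskip
\\The proof replaces the monomials $z^\xi$ by independent variables and retains of each frequency only its position in $n$ orderings. In Section \ref{Preliminaries} we introduce the resulting algebras and the cut-off functions used later. Cutting off with analytic functions, and combining this with stopping times in another variable, is a technique known from the work of Bourgain \cite{Bourgain} and Kislyakov, Xu \cite{KX}. In Section \ref{Distance} we estimate the distance of a conjugate function to our algebras. The use of two nests of projections in this step follows Fournier's proof \cite{Fournier} of Paley's theorem, and the triangular sums which occur are treated by the dyadic decomposition of Rademacher and Menshov, cf.~\cite[Chapter XIII]{Zygmund}. Section \ref{Blocks} contains the main construction. There we stop a sum in all $n$ orderings at once. The usual obstacle is that a cut-off for one ordering spoils the estimates in the others. We avoid it by working with nearly real cut-offs and a hierarchy of thresholds. In Section \ref{Polydisc} we return to the polydisc and prove the results stated above. Section \ref{Examples} contains an example and indicates where the method stops.

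\section{Notation and preliminary results}\label{Preliminaries}

Throughout, $n\geqslant2$, and $C$, $c$ denote positive constants which depend only on $n$ and may change from line to line. We fix an integer $N\geqslant N_0$, where $N_0$ is sufficiently large in terms of $n$, and put
$$
[N]:=\{1,\dots,N\},\qquad L:=\log N,\qquad Q:=N^{10n}.
$$
Vectors are ordered coordinatewise, $\vee$ is the coordinatewise maximum and $e_i$ is the $i$-th unit vector.
\smallskip
\\A \textit{configuration} of dimension $n$ is a non-empty set $V$ with $|V|\leqslant N$ together with a map $k=(k_1,\dots,k_n)\colon V\rightarrow[N]^n$. The sets $V(i,l):=\{v\,;\,k_i(v)=l\}$ are its \textit{classes}. The sets $V(i,l)\cap V(i',l')$ with $i\neq i'$ are its \textit{double classes}. A \textit{box} is a product $B=B_1\times\dots\times B_n$ of intervals in $[N]$. It is \textit{thin} in the $i$-th coordinate if $|B_i|=1$. We put $\sigma(B):=|k^{-1}(B)|$ and write $\max B$ for the largest element of $B$. For $\tau\in\{0,\dots,N\}^n$ we put $[1,\tau]:=\{\nu\in[N]^n\,;\,\nu\leqslant\tau\}$. There are at most $N^{2n}$ boxes.
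\smallskip
\\We work on the torus $\T^V$ with its Haar measure and its characters $\zeta^\alpha$, $\alpha\in\Z^V$. Let $\alpha\neq0$ and let $l$ be the largest value of $k_i$ on the support of $\alpha$. We define
$$
d_i(\alpha):=\sum_{v\in V(i,l)}\alpha_v,\qquad
h_i(\alpha):=\begin{cases}l&\text{if }d_i(\alpha)\neq0,\\ l-\frac12&\text{if }d_i(\alpha)=0,\end{cases}
$$
and $d_i(0):=h_i(0):=0$. We always have $h_i(\alpha+\beta)\leqslant\max(h_i(\alpha),h_i(\beta))$. Moreover, if $d_i(\alpha)>0$ and either $h_i(\beta)<h_i(\alpha)$ or $d_i(\beta)>0$, then
\begin{equation}\label{top}
d_i(\alpha+\beta)>0\quad\text{and}\quad h_i(\alpha+\beta)=\max(h_i(\alpha),h_i(\beta)).
\end{equation}
For $t\in[0,\infty)^n$ let $\A_t\subseteq C(\T^V)$ be the closed linear span of those $\zeta^\alpha$ which satisfy
$$
h_i(\alpha)\leqslant t_i\quad\text{or}\quad d_i(\alpha)>0\qquad\text{for each }i.
$$
We put $\A:=\A_0$. By the above, $\A_t$ is an algebra containing the constants, and it increases with $t$. It contains every continuous function of the variables $\zeta_v$ with $k(v)\leqslant t$. If $X\in\A_t$ and $\re X\geqslant0$, then $(1+X)^{-1}\in\A_t$, as one sees from a geometric series.
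\smallskip
\\For an integer $l>t_i$ let $\I_t^{i,l}$ be the closed span of those $\zeta^\alpha\in\A_t$ for which $h_i(\alpha)\geqslant l$. By \eqref{top} this is an ideal of $\A_t$. It does not change if $t_i$ is replaced by another number in $[0,l)$. For $g\in C(\T^V)$ we write
$$
\delta_t(g):=\dist(\bar g,\A_t),
$$
the distance being taken in the sup-norm.
\smallskip
\\A function is \textit{homogeneous of degree $d$} in a set of variables if it is multiplied by $\omega^d$ when all these variables are multiplied by $\omega\in\T$. A \textit{block system} is a family $(f_\nu)_{\nu\in[N]^n}$ in $C(\T^V)$ with the following properties: $f_\nu$ depends only on the $\zeta_v$ with $k(v)\leqslant\nu$, it is homogeneous of degree one in each of the classes $V(i,\nu_i)$, and $|f_\nu|\leqslant\sigma(\{\nu\})$. The \textit{standard} block system is $g_\nu:=\sum_{k(v)=\nu}\zeta_v$. For any family $(f_\nu)$ and any box $B$ we write $f_B:=\sum_{\nu\in B}f_\nu$. For a block system we have
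\begin{equation}\label{trivial}
|f_B|\leqslant\sigma(B)\leqslant\sqrt{N\sigma(B)}.
\end{equation}
Finally, a function is \textit{$\eta$-sectorial} if its values lie in $\{0\}\cup\{z\,;\,|\arg z|\leqslant\eta\}$.

\begin{lem}\label{Detector}
Let $g\in\A_t$, $\lambda>0$ and $0<\eta\leqslant\frac12$, and assume $\delta_t(g)\log Q\leqslant\eta\lambda$. Then there is an $\eta$-sectorial function $Y\in\A_t$ with
$$
|Y|\leqslant2/Q\ \text{ where }|g|\leqslant\lambda,\qquad|Y|\geqslant Q\ \text{ where }|g|\geqslant8\lambda.
$$
If $t=le_i$ with $l\in[N]$ and $g$ is homogeneous of degree one in $V(i,l)$, then $Y$ can be chosen in $\A_{(l-1/2)e_i}$.
\end{lem}

\begin{proof}
We choose $G\in\A_t$ with $\|\bar g-G\|_\infty\leqslant2\delta_t(g)$ and put $\gamma:=(\log Q)/\lambda$. For $\omega\in\T$ the function $X_\omega:=\frac\gamma2(\omega g+\bar\omega G)\in\A_t$ satisfies $|X_\omega-\gamma\re(\omega g)|\leqslant\eta$. Hence
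$$
Y:=Q^{-2}\int_\T\exp(X_\omega)\,d\omega
$$
belongs to $\A_t$ and is $\eta$-sectorial, and $\frac16e^{\gamma|g|/2}\leqslant Q^2|Y|\leqslant2e^{\gamma|g|}$. For the lower bound we used that $\re(\omega g)\geqslant|g|/2$ on a third of the circle. This gives both estimates.
\smallskip
\\In the situation of the last statement we may replace $G$ by its component of degree $-1$ in $V(i,l)$. Then $Y$ is homogeneous of degree zero in $V(i,l)$. Therefore no $\alpha$ in its spectrum has $h_i(\alpha)=l$.
\end{proof}

\noindent We now describe how sectorial functions are used for stopping. Let $(f_\nu)$ be a block system, $\kappa\in[N]^n$ and $\eta\leqslant1/(10n)$. Suppose we are given $\eta$-sectorial functions $Y^i_l$ for $1\leqslant i\leqslant n$, $1\leqslant l\leqslant\kappa_i$. We put $Z^i_0:=1$ and
\begin{equation}\label{stopped}
Z^i_l:=(1+Y^i_1+\dots+Y^i_l)^{-1},\qquad u_\nu:=f_\nu\prod_{i=1}^nZ^i_{\nu_i}\quad(\nu\in[1,\kappa]).
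\end{equation}
We call $(u_\nu)$ the \textit{stopped family}. Let $w^i_l:=Z^i_l-Z^i_{l+1}=Y^i_{l+1}Z^i_lZ^i_{l+1}$ for $0\leqslant l<\kappa_i$, and $w^i_{\kappa_i}:=Z^i_{\kappa_i}$. For $0\leqslant\tau\leqslant\kappa$ let $w_\tau:=\prod_iw^i_{\tau_i}$. Then $\prod_iZ^i_{\nu_i}=\sum_{\tau\geqslant\nu}w_\tau$, whence
\begin{equation}\label{mixture}
u_B=\sum_\tau w_\tau f_{B\cap[1,\tau]}\qquad\text{for every box }B\subseteq[1,\kappa].
\end{equation}
The $w_\tau$ are $3n\eta$-sectorial. Their sum is $1$, and the sum over all $\tau$ with $\tau_i\geqslant l$ is $Z^i_l$. Consequently
\begin{equation}\label{weights}
\sum_\tau|w_\tau|\leqslant2,\qquad|w_\tau-\bar w_\tau|\leqslant6n\eta|w_\tau|,\qquad|w_\tau|\leqslant2\min_i|Z^i_{\tau_i}|.
\end{equation}
We also note that $|Z^i_l|\leqslant1$ and $|Z^i_l-1|\leqslant|Y^i_1|+\dots+|Y^i_l|$. If one of $Y^i_1,\dots,Y^i_l$ is a sum of $\eta$-sectorial functions and $Y$ is one of the summands, then $|Z^i_l|\leqslant2/|Y|$.

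\section{Distance to the algebras $\A_t$:\newline Estimates by nests of projections}\label{Distance}

The aim of this section is a criterion for the hypothesis of \ref{Detector}. We begin with an estimate for triangular sums of operators.

\begin{lem}\label{Triangular}
Let $b\leqslant N$, let $U_1,\dots,U_b$ be operators on a Hilbert space and let $\sigma_1,\dots,\sigma_b\geqslant0$. For an interval $I$ put $U_I:=\sum_{l\in I}U_l$ and $\sigma_I:=\sum_{l\in I}\sigma_l$. Let $(E_l)$ and $(E'_l)$ be non-increasing sequences of orthogonal projections such that $\|E'_lU_IE_l\|\leqslant\Lambda\sqrt{\sigma_I}$ whenever $l=\max I$. Then
$$
\Big\|\sum_{l=1}^bE'_lU_lE_l\Big\|\leqslant6L\Lambda\sqrt{\sigma_1+\dots+\sigma_b}.
$$
\end{lem}

\begin{proof}
We put $E_l=E'_l=0$ for $l>b$. The sum in question equals
$$
\sum_{p,p'}(E'_{p'}-E'_{p'+1})\,U_{\{1,\dots,\min(p,p')\}}\,(E_p-E_{p+1}).
$$
By binary expansion, $\{1,\dots,j\}$ is the disjoint union of the intervals $I=\{x-2^s+1,\dots,x\}$, where $s\geqslant0$ and $x$ is an odd multiple of $2^s$ with $x\leqslant j<y:=x+2^s$. The total contribution of one such $I$ is therefore
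$$
E'_xU_IE_x-E'_yU_IE_y=E'_xU_I(E_x-E_y)+(E'_x-E'_y)U_IE_y.
$$
Both terms on the right have norm at most $\Lambda\sqrt{\sigma_I}$. For fixed $s$ the intervals $I$ are disjoint, the projections $E_x-E_y$ are mutually orthogonal, and so are the $E'_x-E'_y$. Hence each $s$ contributes at most $2\Lambda\sqrt{\sigma_1+\dots+\sigma_b}$. At most $1+\log_2N\leqslant3L$ values of $s$ occur.
\end{proof}

\begin{prop}\label{DistanceEstimate}
Let $B^0$ be a box and $J\subseteq\{1,\dots,n\}$. Let $t_i=0$ for $i\in J$ and $t_i\geqslant\max B^0_i$ for $i\notin J$. Assume that $(u_\nu)_{\nu\in B^0}\subseteq C(\T^V)$ and $\Lambda>0$ satisfy
\begin{itemize}
\item[(a)] $u_\nu\in\I_t^{i,\nu_i}$ for all $\nu\in B^0$ and $i\in J$,
\item[(b)] $|u_B|\leqslant\Lambda\sqrt{\sigma(B)}$ for every box $B\subseteq B^0$ which is thin in some coordinate $i\in J$,
\item[(c)] $\delta_{t\vee\max B}(u_B)\leqslant\Lambda\sqrt{\sigma(B)}$ for every box $B\subseteq B^0$.
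\end{itemize}
Then $\delta_t(u_{B^0})\leqslant(20L)^{|J|}\Lambda\sqrt{\sigma(B^0)}$.
\end{prop}

\begin{proof}
We proceed by induction on $|J|$. For $J=\emptyset$ the claim is contained in (c). Let $i\in J$ and $B^0_i=\{a,\dots,b\}$. For an interval $I\subseteq B^0_i$ let $B(I)$ be the box $B^0$ with its $i$-th side replaced by $I$. We put $U_I:=\overline{u_{B(I)}}$, $U_l:=U_{\{l\}}$, $\sigma_I:=\sigma(B(I))$ and $t^l:=t+le_i$. For $l=\max I$ the hypotheses hold for $B(I)$, $J\setminus\{i\}$ and $t^l$. Thus
\begin{equation}\label{inductive}
\dist(U_I,\A_{t^l})\leqslant\Lambda'\sqrt{\sigma_I},\qquad\Lambda':=(20L)^{|J|-1}\Lambda.
\end{equation}
By the Hahn--Banach theorem it is enough to estimate $|\int\overline{u_{B^0}}\,d\varphi|$, where $\varphi$ is a measure of norm one which annihilates $\A_t$. We write $d\varphi=\bar\psi\,d\mu$ with a probability measure $\mu$ and $|\psi|=1$. Functions are regarded as multiplication operators on $L^2(\mu)$. Let $P$, $P_l$ and $R_l$ be the orthogonal projections onto the closures of $\A_t$, $\I_t^{i,l+1}$ and $\A_{t^l}$, respectively. Then
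$$
P_b\leqslant\dots\leqslant P_{a-1}\leqslant P\leqslant R_{a-1}\leqslant\dots\leqslant R_b.
$$
Since $P1=1$ and $P\psi=0$, we have $|\int\overline{u_{B^0}}\,d\varphi|\leqslant\|\sum_{l=a}^b(1-P)U_lP\|$. We use the identity
\begin{equation}\label{four}
\begin{split}
(1-P)U_lP={}&(1-P)U_lP_l+(1-R_l)U_lP-(1-R_l)U_lP_l\\&+(R_l-P)U_l(P-P_l).
\end{split}
\end{equation}
The ranges of $P_l$ and $R_l$ are invariant under $\A_{t^l}$. So by \eqref{inductive} the operators $(1-P_l)U_IP_l$ and $(1-R_l)U_IR_l$ have norm at most $\Lambda'\sqrt{\sigma_I}$ for $l=\max I$. As $P_l\leqslant P\leqslant R_l$, we may apply \ref{Triangular} to each of the first three terms in \eqref{four}. Summed over $l$, these terms contribute at most $18L\Lambda'\sqrt{\sigma(B^0)}$.
\smallskip
\\By (a), the function $\overline{U_l}$ belongs to $\I_t^{i,l}$, which is an ideal of $\A_{t^{l-1}}$. Hence $(1-P_{l-1})U_l^*R_{l-1}=0$, that is $R_{l-1}U_l(1-P_{l-1})=0$. The last term in \eqref{four} therefore equals
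$$
(R_l-R_{l-1})U_l(P-P_l)+(R_{l-1}-P)U_l(P_{l-1}-P_l).
$$
The projections $R_l-R_{l-1}$ are mutually orthogonal, and so are the $P_{l-1}-P_l$. By (b), the sum over $l$ has norm at most $2(\sum_l\|U_l\|_\infty^2)^{1/2}\leqslant2\Lambda\sqrt{\sigma(B^0)}$. This completes the induction.
\end{proof}

\section{Bounded approximation:\newline Results for block systems}\label{Blocks}

If a block system has small sums over all thin boxes, then \ref{DistanceEstimate} and \ref{Detector} provide a cut-off in $\A$ for the whole sum. The next result needs this information only for boxes which are thin in two coordinates.

\begin{thm}\label{Key}
Let $(f_\nu)$ be a block system and $D\geqslant1$. Assume that $|f_B|\leqslant D\sqrt{\sigma(B)}$ holds on $\T^V$ for every box which is thin in at least two coordinates. Then there is $F\in\A$ with
$$
\|F\|_\infty\leqslant CL^cD\sqrt{|V|}
$$
such that $|F-f_{[N]^n}|\leqslant N^{-3}$ at every point at which $|f_B|\leqslant D\sqrt{\sigma(B)}$ holds for all boxes $B$.
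\end{thm}

\begin{proof}
For $\tau\in\{0,\dots,N\}^n$ we define two functions on $\T^V$. Let $r(\tau)$ be the maximum of $|f_B|/\sqrt{\sigma(B)}$ over all boxes $B\subseteq[1,\tau]$ with $\sigma(B)>0$. Let $s(\tau)$ be the same maximum over the boxes which are thin in at least one coordinate. An empty maximum is $0$. Both functions increase with $\tau$. Splitting off the last layer of a box, we get
\begin{equation}\label{jump}
r(\tau)\leqslant r(\tau-e_i)+s(\tau)\qquad(\tau_i\geqslant1).
\end{equation}
We put $H:=C_0L^{(n+1)^2}$, where $C_0\geqslant8^{n+1}$ will be chosen in terms of $n$. No constant $C$ in Steps 1 to 3 depends on $C_0$. The thresholds are
$$
\lambda_j:=8^{n-j+1}DH,\qquad\rho_j:=40^{n-j}DH^2\qquad(0\leqslant j\leqslant n).
$$
Thus $\lambda_{j-1}=8\lambda_j$, $\rho_{j-1}=40\rho_j$ and $\lambda_j\leqslant\rho_j$.
\medskip
\\\textit{Step 1: Cut-offs for thin boxes.} Let $B$ be a box with $B_i=\{l\}$ and $\sigma(B)>0$. We apply \ref{DistanceEstimate} with $B^0=B$, $t=le_i$, $J=\{1,\dots,n\}\setminus\{i\}$ and $u_\nu=f_\nu$. Condition (a) is clear, (b) is our hypothesis, and the distances in (c) vanish. Hence $\delta_t(f_B)\leqslant(20L)^nD\sqrt{\sigma(B)}$. For $\lambda\geqslant DH$ we may therefore apply the last statement of \ref{Detector} to $f_B$, with threshold $\lambda\sqrt{\sigma(B)}$ and angle
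$$
\eta^*:=CL^{n+1}/H.
$$
For $\kappa\in[N]^n$ let $S^i_l(\kappa,\lambda)$ be the sum of the resulting functions over all such boxes $B\subseteq[1,\kappa]$. It is $\eta^*$-sectorial and belongs to $\A_{(l-1/2)e_i}$. The following statements hold pointwise.
\begin{itemize}
\item[(S1)] If $s(\kappa)\leqslant\lambda$, then $|S^i_l(\kappa,\lambda)|\leqslant2N^{2n}/Q$ for all $i$ and $l$.
\item[(S2)] If $\tau\leqslant\kappa$ and $s(\tau)\geqslant8\lambda$, then for some $i$ and some $l\leqslant\tau_i$ a summand of $S^i_l(\kappa,\lambda)$ has modulus at least $Q$.
\end{itemize}
\textit{Step 2: An inductive claim.} Let $t(j,\kappa):=(0,\dots,0,\kappa_{j+1},\dots,\kappa_n)$. We claim that for $0\leqslant j\leqslant n$ and every $\kappa\in[N]^n$ there is an $\eta_j$-sectorial function $W^j_\kappa\in\A_{t(j,\kappa)}$, where $\eta_j\leqslant(CL^{n+1})^{j+1}/H$, with the following properties at every point at which $s(\kappa)\leqslant\lambda_j$.
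\begin{itemize}
\item[(W1)] If $r(\kappa)\leqslant\rho_j$, then $|W^j_\kappa|\leqslant2N^{3n}/Q$.
\item[(W2)] If $r(\kappa)\geqslant20\rho_j$, then $|W^j_\kappa|\geqslant Q/2$.
\end{itemize}
We choose $C_0$ so large that $\eta^*$ and all $\eta_j$ are at most $1/(10n)$. For $j=0$ we take $W^0_\kappa:=Q\min(1,(r(\kappa)/\rho_0-1)_+)$. This function is non-negative and depends only on the $\zeta_v$ with $k(v)\leqslant\kappa$, so it lies in $\A_\kappa$.
\medskip
\\\textit{Step 3: Proof of the claim.} Let $j\geqslant1$ and assume the claim for $j-1$. We fix $\kappa$, put $t:=t(j,\kappa)$ and $\eta:=\max(\eta^*,\eta_{j-1})$, and define
$$
Y^i_l:=S^i_l(\kappa,\lambda_j)\quad(i\neq j),\qquad
Y^j_l:=S^j_l(\kappa,\lambda_j)+\sum_{\tau\in[1,\kappa],\ \tau_j=l-1}W^{j-1}_\tau.
$$
Then $Y^i_l$, and hence $Z^i_l$, belongs to $\A_{t\vee(l-1/2)e_i}$. Let $(u_\nu)$ be the stopped family \eqref{stopped}. We verify the hypotheses of \ref{DistanceEstimate} for $J=\{1,\dots,j\}$ and any box $B^0\subseteq[1,\kappa]$.
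\smallskip
\\Every $\alpha$ in the spectrum of $f_\nu$ has $h_i(\alpha)=\nu_i$ and $d_i(\alpha)=1$. For $i\in J$, every $\beta$ in the spectrum of $Z^1_{\nu_1}\cdots Z^n_{\nu_n}$ has $h_i(\beta)\leqslant\nu_i-\frac12$ or $d_i(\beta)>0$. For $i\notin J$, both kinds of exponents satisfy the $i$-th condition in the definition of $\A_t$. So \eqref{top} yields (a). In particular $u_B\in\A_t$.
\smallskip
\\Next we show that at each point and for each $0\leqslant\tau\leqslant\kappa$
\begin{equation}\label{alternative}
|w_\tau|\leqslant8/Q\qquad\text{or}\qquad s(\tau)\leqslant\lambda_{j-1}\ \text{ and }\ r(\tau)\leqslant21\rho_{j-1}.
\end{equation}
We may assume $\tau\in[N]^n$. If $s(\tau)\geqslant8\lambda_j=\lambda_{j-1}$, then (S2) and \eqref{weights} give the first alternative. Suppose that $s(\tau)<\lambda_{j-1}$. If $r(\tau-e_j)\geqslant20\rho_{j-1}$, then $\tau_j\geqslant2$, and by (W2) the summand $W^{j-1}_{\tau-e_j}$ of $Y^j_{\tau_j}$ has modulus at least $Q/2$. This gives the first alternative again. Otherwise \eqref{jump} gives the second.
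\smallskip
\\By \eqref{trivial}, those $\tau$ which satisfy the first alternative contribute at most $\sqrt{\sigma(B)}$ to the sum $\sum_\tau|w_\tau f_{B\cap[1,\tau]}|$. By \eqref{weights} this sum is therefore at most $CDH^2\sqrt{\sigma(B)}$ for every box $B\subseteq[1,\kappa]$. If $B$ is thin in some coordinate, it is at most $CDH\sqrt{\sigma(B)}$. In view of \eqref{mixture}, the latter bound gives (b). To obtain (c), we observe that
$$
\sum_\tau w_\tau\,\overline{f_{B\cap[1,\tau]}}=\sum_{\nu\in B}\bar f_\nu\prod_iZ^i_{\nu_i}\ \in\ \A_{t\vee\max B}.
$$
By \eqref{mixture} and \eqref{weights}, this function differs from $\overline{u_B}$ by at most $C\eta DH^2\sqrt{\sigma(B)}$. Now \ref{DistanceEstimate} shows
$$
\delta_t(u_B)\leqslant CL^nDH^2(H^{-1}+\eta)\sqrt{\sigma(B)}\qquad(B\subseteq[1,\kappa]).
$$
For $\sigma(B)>0$ we apply \ref{Detector} to $u_B$, with threshold $2\rho_j\sqrt{\sigma(B)}$ and angle $\eta_j:=CL^{n+1}(H^{-1}+\eta)$. This angle obeys the bound stated in Step 2. Let $T_\kappa\in\A_{t(j,\kappa)}$ be the sum of the resulting functions over all these boxes. Having done this for every $\kappa$, we put
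$$
W^j_\kappa:=\sum_{\kappa'\in[1,\kappa]}T_{\kappa'}\ \in\ \A_{t(j,\kappa)}.
$$
It remains to check (W1) and (W2). Consider a point with $s(\kappa)\leqslant\lambda_j$, and some $\kappa'\in[1,\kappa]$ with $r(\kappa')\leqslant\rho_{j-1}$ at this point. By (S1), and by (W1) for $j-1$, the cut-offs constructed for $\kappa'$ satisfy $|Z^i_l-1|\leqslant4N^{4n}/Q$ there. Hence the stopped family constructed for $\kappa'$ satisfies
\begin{equation}\label{close}
|u_B-f_B|\leqslant\sqrt{\sigma(B)}\qquad(B\subseteq[1,\kappa']).
\end{equation}
If $r(\kappa)\leqslant\rho_j$, then \eqref{close} applies to every $\kappa'\in[1,\kappa]$ and gives $|u_B|\leqslant2\rho_j\sqrt{\sigma(B)}$. So each of the at most $N^{3n}$ summands of $W^j_\kappa$ has modulus at most $2/Q$, which is (W1).
\smallskip
\\If $r(\kappa)\geqslant20\rho_j$, we choose a minimal $\kappa'\in[1,\kappa]$ with $r(\kappa')\geqslant20\rho_j$. By \eqref{jump} we have $r(\kappa')\leqslant21\rho_j\leqslant\rho_{j-1}$, so \eqref{close} applies to this $\kappa'$. It shows that $|u_B|\geqslant16\rho_j\sqrt{\sigma(B)}>0$ for some $B\subseteq[1,\kappa']$. Thus one summand of $W^j_\kappa$ has modulus at least $Q$. Since all summands are sectorial, (W2) follows.
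\medskip
\\\textit{Step 4: Conclusion.} Let $\kappa=(N,\dots,N)$, and let $(u_\nu)$ be the stopped family for $Y^i_l:=S^i_l(\kappa,DH)$. As in Step 3 we have $u_\nu\in\A$. We define
$$
F:=Z\,u_{[N]^n}=Z\sum_\tau w_\tau f_{[1,\tau]}\in\A,\qquad Z:=\Big(1+\sum_{\tau\in[N]^n}W^n_\tau\Big)^{-1}.
$$
Fix a point and an index $\tau$. If $s(\tau)\geqslant8DH=\lambda_n$, then $|w_\tau|\leqslant4/Q$ by (S2). If $s(\tau)<\lambda_n$ and $r(\tau)\geqslant20\rho_n$, then $|Z|\leqslant4/Q$ by (W2). In the remaining case $|f_{[1,\tau]}|\leqslant20\rho_n\sqrt{|V|}$. Together with \eqref{trivial} and \eqref{weights} this gives $|F|\leqslant(40DH^2+1)\sqrt{|V|}$.
\smallskip
\\At a point with $r(\kappa)\leqslant D$, (S1) and (W1) show that $Z$ and all $Z^i_l$ differ from $1$ by at most $4N^{4n}/Q$. Hence $|F-f_{[N]^n}|\leqslant N^{-3}$ there.
\end{proof}

\noindent In dimensions two and three the hypothesis of \ref{Key} can always be arranged by a stopping time.

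\begin{lem}\label{Lines}
Let $n\in\{2,3\}$, let $D\geqslant1$ and let $(g_\nu)$ be the standard block system. There is a block system $(f_\nu)$ with $|f_B|\leqslant4D\sqrt{\sigma(B)}$ for every box which is thin in at least two coordinates. It coincides with $(g_\nu)$ at every point at which $|g_B|\leqslant D\sqrt{\sigma(B)}$ holds for all boxes.
\end{lem}

\begin{proof}
We fix a continuous function $\chi\colon[0,\infty)\rightarrow[0,1]$ which equals $1$ on $[0,D]$ and vanishes on $[2D,\infty)$. By recursion in the coordinatewise order we define $f_\nu:=\chi(r_\nu)g_\nu$. Here $r_\nu$ is the maximum of $|g_\nu|/\sqrt{\sigma(\{\nu\})}$ and of the quotients $|f_B|/\sqrt{\sigma(B)}$ for all boxes of the form $B=\{\nu-pe_i,\dots,\nu-e_i\}$. Quotients with denominator zero are omitted.
\smallskip
\\The function $r_\nu$ depends only on the $\zeta_v$ with $k(v)\leqslant\nu$. By induction, $f_B$ is homogeneous of degree one in $V(j,\nu_j)$ for $j\neq i$, and it does not depend on the variables in $V(i,\nu_i)$. So $r_\nu$ is homogeneous of degree zero in each class $V(j,\nu_j)$, and $(f_\nu)$ is a block system.
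\smallskip
\\Since $n\leqslant3$, a box $B$ which is thin in two coordinates is a segment parallel to an axis. At a given point, let $\nu$ be the last element of $B$ with $f_\nu\neq0$, if there is one. Then $r_\nu<2D$. Hence both $f_\nu$ and the sum over the preceding part of $B$ are bounded by $2D\sqrt{\sigma(B)}$. The last statement follows by induction on $\nu$.
\end{proof}

\begin{thm}\label{Model}
Let $V$ be a configuration of dimension $n$, let $q=2\lfloor n/2\rfloor$ and $g=\sum_{v\in V}\zeta_v$.
\begin{itemize}
\item[(1)] If every double class has at most $M$ elements, then there is $F\in\A$ with $\|F\|_\infty\leqslant CL^c\sqrt{M|V|}$ and $\|F-g\|_2\leqslant N^{-2}$.
\item[(2)] In general there is $F\in\A$ with $\|F\|_\infty\leqslant CL^c|V|^{1-1/q}$ and $\|F-g\|_2\leqslant|V|N^{-2}$.
\end{itemize}
\end{thm}

\begin{proof}
By Hoeffding's inequality, the set where $|g_B|>\lambda\sqrt{\sigma(B)}$ has measure at most $4e^{-\lambda^2/4}$. So for $D_0:=CL$ with a suitable $C$, the estimate $|g_B|\leqslant D_0\sqrt{\sigma(B)}$ holds for all boxes outside a set of measure $N^{-10}$.
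\smallskip
\\(1) We may assume $M\leqslant N$. If $B$ is thin in two coordinates, then $|g_B|\leqslant\sigma(B)\leqslant\sqrt{M\sigma(B)}$. Hence \ref{Key} applies to the standard system with $D=D_0\sqrt M$. The resulting function satisfies $\|F\|_\infty\leqslant N^2$. Thus $\|F-g\|_2\leqslant N^{-3}+2N^2N^{-5}\leqslant N^{-2}$.
\smallskip
\\(2) For $n\in\{2,3\}$ we have $q=2$. We apply \ref{Lines} with $D_0$, then \ref{Key} with $4D_0$, and conclude as in (1).
\smallskip
\\Let $n\geqslant4$, assume the statement in dimension $n-2$, and put $M:=|V|^{1-2/q}$. As long as the remaining set has a double class with more than $M$ elements, we remove that class. This yields a partition $V=V_0\cup V_1\cup\dots\cup V_p$. The double classes of $V_0$ have at most $M$ elements. For $j\geqslant1$ we have $|V_j|>M$, and two of the coordinates $k_i$ are constant on $V_j$.
\smallskip
\\Let $F_0$ be given by (1) for $V_0$, with $F_0=0$ if $V_0$ is empty. For $j\geqslant1$ we discard the two constant coordinates and apply the induction hypothesis to $V_j$. We let $F_j$ be the component of degree one, in all variables of $V_j$, of the function obtained. Passing to this component increases neither the sup-norm nor the error. It ensures $d_i=1$ on the spectrum for both discarded coordinates. So $F_j\in\A$, and
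$$
\|F_j\|_\infty\leqslant CL^c|V_j|^{1-1/(q-2)}\leqslant CL^c|V_j|M^{-1/(q-2)}=CL^c|V_j|\,|V|^{-1/q}.
$$
Since also $\sqrt{M|V|}=|V|^{1-1/q}$, the function $F:=F_0+\dots+F_p$ has both properties.
\end{proof}

\section{Majorization and multipliers:\newline Results for the polydisc}\label{Polydisc}

A \textit{dyadic slab} of direction $i$ is a set $\{\xi\in\Z_+^n\,;\,2^a\leqslant\xi_i+1<2^{a+1}\}$ with $a\in\Z_+$. A \textit{double slab} is the intersection of two dyadic slabs of different directions. As before, $q=2\lfloor n/2\rfloor$.

\begin{prop}\label{Finite}
Let $E\subseteq\Z_+^n$ with $|E|\leqslant N$. There is $G\in A(\D^n)$ with $\|G\|_\infty\leqslant CL^c|E|^{1-1/q}$ and
$$
|\hat G(\xi)|\geqslant1-4^n/N\quad(\xi\in E),\qquad|\hat G(\xi)|\leqslant4^n/N\quad(\xi\notin E).
$$
If every double slab contains at most $M$ points of $E$, then $G$ can be chosen with $\|G\|_\infty\leqslant CL^c\sqrt{M|E|}$ instead.
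\end{prop}

\begin{proof}
We translate $E$ by $(1,\dots,1)$. We will construct a function for the translated set whose spectrum lies in $\{1,2,\dots\}^n$, and at the end we divide it by $z_1\cdots z_n$.
\smallskip
\\Each coordinate of a point of the translated set lies in an interval $[(5/4)^a,(5/4)^{a+1})$ with $a\in\Z_+$. We split the set into at most $8^n$ non-empty parts according to the $n$ residues of these exponents modulo $8$. Let $V$ be one of the parts. For each $i$ let $x_{i,1}<x_{i,2}<\cdots$ be the left endpoints of the intervals which occur in the $i$-th coordinate, so that $x_{i,l+1}\geqslant5x_{i,l}$. For $v\in V$ we put $k_i(v):=l$ if $x_{i,l}\leqslant v_i<\frac54x_{i,l}$. This makes $V$ a configuration. Under the additional hypothesis its double classes have at most $4M$ elements. Let $F$ be given by the appropriate part of \ref{Model}. After subtracting its mean value we may assume $\hat F(0)=0$.
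\smallskip
\\For $\alpha\in\Z^V$ and each class $V(i,l)$ we put
$$
p_{i,l}(\alpha):=\sum_{v\in V(i,l)}\alpha_v,\qquad y_{i,l}(\alpha):=\sum_{v\in V(i,l)}\alpha_v\frac{v_i}{x_{i,l}}.
$$
With $\Delta(x):=(1-|x|)_+$ we define
$$
m(\alpha):=\prod_{i,l}\Delta\big(\tfrac12p_{i,l}(\alpha)\big)\,\Delta\big(2(y_{i,l}(\alpha)-p_{i,l}(\alpha))\big),
$$
where the product runs over the non-empty classes. The function $\Delta$ is positive definite on $\mathbb R$, and its arguments are additive in $\alpha$. So $m$ is the Fourier transform of a probability measure $\mu$ on $\T^V$. Its value $m_v$ at the unit vector belonging to $v$ is at least $4^{-n}$.
\smallskip
\\Let $\alpha$ be in the spectrum of $F*\mu$. Then $\alpha\neq0$, and $|p_{i,l}|\leqslant1$ and $|y_{i,l}-p_{i,l}|<\frac12$ hold at $\alpha$ for all classes. Since $\zeta^\alpha\in\A$, we have $p_{i,l}(\alpha)=1$ for the largest $l$ such that $V(i,l)$ meets the support of $\alpha$. For this $l$ we obtain
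$$
\sum_{v\in V}\alpha_vv_i=\sum_{l'\leqslant l}x_{i,l'}\,y_{i,l'}(\alpha)\geqslant x_{i,l}\Big(\frac12-\frac32\sum_{s\geqslant1}5^{-s}\Big)>0.
$$
Therefore, for every $\varepsilon\in\T^V$, the continuous function $G_\varepsilon(z):=(F*\mu)\big((\varepsilon_vz^v)_{v\in V}\big)$ on $\T^n$ has its spectrum in $\{1,2,\dots\}^n$. Clearly $\|G_\varepsilon\|_\infty\leqslant\|F\|_\infty$. For fixed $z$ the point $(\varepsilon_vz^v)_v$ is uniformly distributed when $\varepsilon$ is. Hence
$$
\int_{\T^V}\Big\|G_\varepsilon-\sum_{v\in V}m_v\varepsilon_vz^v\Big\|_{L^2(\T^n)}^2\,d\varepsilon=\|(F-g)*\mu\|_2^2\leqslant(|V|N^{-2})^2.
$$
We select $\varepsilon$ for which the integrand does not exceed this bound, add the functions $G_\varepsilon$ of all parts, and multiply by $4^n$. The result differs in $L^2$ by at most $4^n/N$ from a polynomial whose spectrum is the translated set and whose coefficients have modulus at least $1$.
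\end{proof}

\begin{thm}\label{Main}
Let $n\geqslant2$, $q=2\lfloor n/2\rfloor$, $p\geqslant1$ and $a\in\ell^p(\Z_+^n)$. Assume that one of the following holds.
\begin{itemize}
\item[(i)] $p<q/(q-1)$.
\item[(ii)] $p<2$, and every double slab contains at most $M$ points of the support of $a$.
\end{itemize}
Then there is $\Phi\in A(\D^n)$ with $|\hat\Phi(\xi)|\geqslant|a_\xi|$ for all $\xi$ and $\|\Phi\|_\infty\leqslant K\|a\|_p$. The constant $K$ depends only on $n$ and $p$, and in case (ii) on $M$.
\end{thm}

\begin{proof}
We may assume $\|a\|_p=1$. Let $\theta:=1-1/q$ in case (i) and $\theta:=1/2$ in case (ii), so that $p\theta<1$. For $j\geqslant0$ we put
$$
E_j:=\{\xi\,;\,2^{-j-1}<|a_\xi|\leqslant2^{-j}\},\qquad N_j:=4^{n+j+3}N_0.
$$
Then $|E_j|\leqslant2^{(j+1)p}\leqslant N_j$. We start with $\Phi_{-1}:=0$. Given $\Phi_{j-1}$, we apply \ref{Finite} with $N=N_j$ to the set
$$
E'_j:=\{\xi\in E_j\,;\,|\hat\Phi_{j-1}(\xi)|<2^{1-j}\}.
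$$
We obtain a function $G_j$ and put $\Phi_j:=\Phi_{j-1}+2^{3-j}G_j$. Since $\|G_j\|_\infty\leqslant K(j+1)^c2^{jp\theta}$ and $p\theta<1$, the $\Phi_j$ converge uniformly to some $\Phi\in A(\D^n)$ with the required bound on the norm.
\smallskip
\\Let $\xi\in E_j$. A step $i$ with $\xi\notin E'_i$ changes the coefficient at $\xi$ by at most $2^{3-i}4^n/N_i\leqslant2^{-i-3}$. All such steps with $i\geqslant j$ together change it by at most $2^{-j-2}$. If $\xi\notin E'_j$, then $|\hat\Phi_{j-1}(\xi)|\geqslant2^{1-j}$. If $\xi\in E'_j$, then $|\hat\Phi_j(\xi)|\geqslant7\cdot2^{-j}-2^{1-j}\geqslant2^{1-j}$. In both cases $|\hat\Phi(\xi)|\geqslant2^{-j}\geqslant|a_\xi|$.
\end{proof}

\begin{cor}\label{Multipliers}
Let $n\geqslant2$. Every multiplier $b$ of $A(\D^n)$ belongs to $\ell^r(\Z_+^n)$ for all $r>2\lfloor n/2\rfloor$. If $E$ has boundedly many points in each double slab, then the restriction of $b$ to $E$ belongs to $\ell^r(E)$ for all $r>2$.
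\end{cor}

\begin{proof}
Let $p$ be the exponent conjugate to $r$. By \ref{Main} we have $\sum_\xi|a_\xi b_\xi|<\infty$ for all $a\in\ell^p(\Z_+^n)$, respectively for all $a\in\ell^p(E)$. The claim follows by duality.
\end{proof}

\section{Examples}\label{Examples}

The hypothesis in \ref{Main}.(ii) does not bound the number of points in a single slab, as the following example shows.

\begin{exa}\label{Example}
For $n\geqslant2$ let
$$
E:=\big\{(2^{x},2^{x+y},2^{x+2y},\dots,2^{x+(n-1)y})\,;\,x,y\geqslant1\text{ integers}\big\}.
$$
In every direction there are dyadic slabs with arbitrarily many points of $E$. However, any two coordinates determine $x$ and $y$, so each double slab contains at most one point of $E$. This remains true if each point is replaced by an arbitrary point which lies in the same $n$ dyadic slabs. By \ref{Main}, every family in $\ell^p$, $p<2$, which is supported on such a set is majorized.
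\end{exa}

\begin{rem}\label{Limits}
Our argument loses in two places. The first loss is the power of $L$, which enters through \ref{Triangular} and the thresholds in \ref{Key}. It excludes the endpoint exponents in \ref{Main}. The second loss is the triangle inequality over the large double classes in the proof of \ref{Model}.(2). The stopped family \eqref{stopped} is an average of sums over boxes because each cut-off is monotone in a single coordinate. Cut-offs for double classes would depend on two coordinates and would not have this property.
\smallskip
\\A model case for the second loss is the configuration $V=\{1,\dots,M\}^2$ of dimension four with $k(x,y)=(x,M+1-x,y,M+1-y)$. Here \ref{Model} gives the bound $M^{3/2}$, up to logarithms, while the trivial lower bound is of order $M$. We have no better lower bound, and we do not claim that the exponent $2\lfloor n/2\rfloor$ is optimal for $n\geqslant4$.
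\end{rem}

\begin{thebibliography}{9}

\bibitem{Bourgain} J.~Bourgain, \textit{Some results on the bidisc algebra}, Ast\'erisque \textbf{131} (1985), 279--298.

\bibitem{DMP} A.~Defant, M.~Masty\l o, A.~P\'erez Hern\'andez, \textit{Variants of a multiplier theorem of Kislyakov}, arXiv:2107.10131.

\bibitem{Fournier} J.~J.~F.~Fournier, \textit{The missing proof of Paley's theorem about lacunary coefficients}, arXiv:1407.1458.

\bibitem{Kislyakov} S.~V.~Kislyakov, \textit{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat.\ Inst.\ Steklov.\ \textbf{155} (1981), 77--94; English translation in Proc.\ Steklov Inst.\ Math.\ \textbf{155} (1983), 75--91.

\bibitem{KX} S.~V.~Kislyakov, Q.~Xu, \textit{Real interpolation and singular integrals}, St.\ Petersburg Math.\ J.\ \textbf{8} (1997), 593--615.

\bibitem{LKK} K.~de Leeuw, J.-P.~Kahane, Y.~Katznelson, \textit{Sur les coefficients de Fourier des fonctions continues}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A--B \textbf{285} (1977), A1001--A1003.

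\bibitem{Nazarov} F.~L.~Nazarov, \textit{The Bang solution of the coefficient problem}, St.\ Petersburg Math.\ J.\ \textbf{9} (1998), 407--419.

\bibitem{Zygmund} A.~Zygmund, \textit{Trigonometric Series}, second edition, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
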